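# Bounds on canonical Green functions of modular curves via potential theory on discs

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of Bruin's explicit bounds on the canonical Green function of a compactified quotient of the hyperbolic plane. For congruence subgroups of $\mathrm{SL}_2(\mathbf Z)$, the method yields an upper bound that is independent of the level.

*Mathematics Subject Classification:* 11F72, 14G35, 14G40, 30F35, 35J08.

## 1. Introduction

Write $\mathbf H$ for the upper half-plane, with area form $\mu_{\mathbf H}=y^{-2}dx\,dy$ and Laplace operator $\Delta=y^2(\partial_x^2+\partial_y^2)$. Fix a discrete group $\Gamma\subset\mathrm{SL}_2(\mathbf R)$ of finite covolume. Filling in the cusps of $\Gamma\backslash\mathbf H$ produces a compact Riemann surface $X$, whose genus $g_X$ we suppose to be positive. The hyperbolic metric determines a Green function $\operatorname{gr}_\Gamma$ on $\Gamma\backslash\mathbf H$. The complex structure determines the canonical Green function $\operatorname{gr}^{\rm can}_X$, which supplies the archimedean terms in Arakelov's intersection theory [1].

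Bruin [4, Theorem 2.1] (see also [5]) bounded $\operatorname{gr}^{\rm can}_X$ from both sides in terms of a few constants attached to $\Gamma$. For congruence subgroups of level $n$, he deduced [4, Theorem 1.1]
$$\sup_{X\times X}\operatorname{gr}^{\rm can}_X\le 1.6\cdot10^4+7.7n+0.088n^2 .$$
We reprove both results. The general one is Theorem 2.1 below. The numerical one is contained in the following statement.

**Theorem 1.1.** *For every congruence subgroup of $\mathrm{SL}_2(\mathbf Z)$ whose modular curve $X$ has positive genus,*
$$\sup_{X\times X}\operatorname{gr}^{\rm can}_X\le\frac{18+8\sqrt5}{\pi}<12 .$$

Two observations shorten the proofs. The first is that the potential of the canonical form on a holomorphic disc is at most $1/4\pi$ times the mass of that disc. We can therefore treat the cusps by applying the maximum principle to $\operatorname{gr}^{\rm can}_X$ itself. In [3] and [4], the function $\operatorname{gr}_\Gamma$ and a correction term, both unbounded at the cusps, are estimated there separately.

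The second is that, after averaging over two discs, the polarisation identity gives an upper bound in which the canonical form no longer appears. Theorem 1.1 thus needs no pointwise estimates for $\operatorname{gr}_\Gamma$, cusp forms, Maaß forms or Eisenstein series, and no machine computation. Its only deep input is Selberg's eigenvalue bound $3/16$, where [4] uses the bound of Kim and Sarnak.

From now on we identify $\Gamma$ with its image in $\mathrm{PSL}_2(\mathbf R)$ and integrate over $X$ as a Riemann surface. When $-1\in\Gamma$, the convention of [4] halves integrals and counts each transformation twice. This doubles both Green functions and every term in the inequalities of Theorem 2.1. In that convention the bound of Theorem 1.1 is still less than $23$.

*Remark.* Merkl [6, Chapter 10] bounded Green functions using coordinate discs, and Jorgenson and Kramer [9] did so using heat kernels. Aryasomayajula [2] extended the latter method to non-compact quotients. For $\Gamma_0(n)$ he obtained level-independent estimates away from the cusps and elliptic points.

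Several of our ingredients are borrowed. The comparison formula (3.1) is standard, and the proof of Theorem 2.1(a) is a condensed form of Bruin's. He also uses the maximum principle on cusp discs, for other functions. Lemma 3.3 recovers the constants that he takes from [3, Proposition 5.5]. Subharmonicity of the canonical density is exploited in [4] and [10]. Smoothing point masses in order to use positivity of the energy is a classical device; see for instance [7].

## 2. Notation and statement of results

### 2.1. Cusps

For a cusp $\mathfrak c$ with stabiliser $\Gamma_{\mathfrak c}$, choose $\sigma_{\mathfrak c}\in\mathrm{SL}_2(\mathbf R)$ such that $\sigma_{\mathfrak c}^{-1}\Gamma_{\mathfrak c}\sigma_{\mathfrak c}$ is the group of integer translations. Put
$$y_{\mathfrak c}(z)=\operatorname{Im}\sigma_{\mathfrak c}^{-1}z,\qquad q_{\mathfrak c}(z)=\exp(2\pi i\sigma_{\mathfrak c}^{-1}z).$$
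Let $C_{\mathfrak c}>0$ be the least absolute value of the lower left entry of $\sigma_{\mathfrak c}^{-1}\gamma\sigma_{\mathfrak c}$ for $\gamma\in\Gamma\setminus\Gamma_{\mathfrak c}$. Then
$$y_{\mathfrak c}(z)\,y_{\mathfrak c}(\gamma z)\le C_{\mathfrak c}^{-2}\qquad(\gamma\in\Gamma\setminus\Gamma_{\mathfrak c}).\tag{2.1}$$

For $0<\epsilon\le C_{\mathfrak c}$, let $D_{\mathfrak c}(\epsilon)\subset X$ consist of $\mathfrak c$ and the image of $\{y_{\mathfrak c}>1/\epsilon\}$. The coordinate $e^{2\pi/\epsilon}q_{\mathfrak c}$ identifies it with the open unit disc $\mathbf D$. The inverse map extends holomorphically beyond $\overline{\mathbf D}$ and sends the unit circle to $\partial D_{\mathfrak c}(\epsilon)$. It is injective on $\overline{\mathbf D}$ if $\epsilon<C_{\mathfrak c}$.

### 2.2. The canonical form and its Green function

Let $\omega_1,\dots,\omega_{g_X}$ be holomorphic differentials on $X$, orthonormal for $\frac i2\int_X\omega\wedge\bar\omega'$. The canonical form
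$$\mu=\frac{i}{2g_X}\sum_j\omega_j\wedge\bar\omega_j$$
has total mass $1$. On $\Gamma\backslash\mathbf H$ we write $\mu=\rho\,\mu_{\mathbf H}$ and $F_\Gamma=g_X\rho$. The function $\rho$ is bounded.

Let $d{*}d$ be the operator given in a holomorphic coordinate by $f\mapsto(f_{xx}+f_{yy})\,dx\,dy$. The canonical Green function is the symmetric function characterised by
$$d{*}d\operatorname{gr}^{\rm can}_X(\cdot,w)=\delta_w-\mu,\qquad\int_X\operatorname{gr}^{\rm can}_X(\cdot,w)\,\mu=0 .$$
In any chart $\xi$, it differs from $\frac1{2\pi}\log|\xi(z)-\xi(w)|$ by a smooth function. We give it the value $-\infty$ on the diagonal.

### 2.3. Spectral theory

The facts in this subsection are standard; see [8], in particular Theorems 4.7 and 7.3. Norms and inner products refer to $\mathrm L^2(\Gamma\backslash\mathbf H,\mu_{\mathbf H})$, and $\operatorname{vol}_\Gamma$ is the area of $\Gamma\backslash\mathbf H$. Square-integrable harmonic functions are constant.

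Fix $\eta\in(0,1/4]$ such that the spectrum of $-\Delta$ lies in $\{0\}\cup[\eta,\infty)$. Let $G$ be the self-adjoint operator that kills the constants and inverts $\Delta$ on their orthogonal complement. Then
$$-\|f\|^2/\eta\le\langle Gf,f\rangle\le0 .\tag{2.2}$$
The function $\operatorname{gr}_\Gamma$ is the integral kernel of $G$. It is square-integrable in each variable, and $d{*}d\operatorname{gr}_\Gamma(\cdot,w)=\delta_w-\mu_{\mathbf H}/\operatorname{vol}_\Gamma$ on $\Gamma\backslash\mathbf H$.

The remaining notation is needed only for Theorem 2.1. In terms of orthonormal eigenfunctions $\phi_j$ of $-\Delta$, with eigenvalues $\lambda_j$, and the Eisenstein series $E_{\mathfrak c}$, put
$$\Phi_\Gamma(z,\lambda)=\sum_{\lambda_j\le\lambda}|\phi_j(z)|^2+\sum_{\mathfrak c}\frac1{4\pi}\int_{1/4+t^2\le\lambda}|E_{\mathfrak c}(z,\tfrac12+it)|^2dt .$$
Since $G$ acts as $-1/\lambda$ on the non-zero spectrum, Parseval's identity reads
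$$\|\operatorname{gr}_\Gamma(z,\cdot)\|^2=\int_{[\eta,\infty)}\lambda^{-2}\,d\Phi_\Gamma(z,\lambda).\tag{2.3}$$

### 2.4. The main results

Let $u(z,w)=1+|z-w|^2/(2\operatorname{Im}z\operatorname{Im}w)$ be the hyperbolic cosine of the distance on $\mathbf H$, and let $L(u)=\frac1{4\pi}\log\frac{u+1}{u-1}$. Given $\delta>1$, define
$$\ell=\log\bigl(\delta+\sqrt{\delta^2-1}\bigr),\qquad\tau=\sqrt{\frac{\delta-1}2},\qquad r_\delta=\frac{1/\tau+\arctan\tau}{24\pi},$$
$$\Sigma(z,w)=\sum_{\gamma\in\Gamma}\max\{0,\,L(u(z,\gamma w))-L(\delta)\}.$$
As $\cosh\ell=\delta$, only translates $\gamma w$ at distance less than $\ell$ from $z$ contribute to $\Sigma$. We also set
$$\zeta_\Gamma=\int_X\rho\,\mu-\frac1{\operatorname{vol}_\Gamma},\qquad T_{\mathfrak c}(\epsilon)=\frac{\mu(D_{\mathfrak c}(\epsilon))}{4\pi}.$$

**Theorem 2.1** (Bruin). *Let $\delta>1$. For each cusp choose numbers with*
$$0<e^{\ell}\epsilon_{\mathfrak c}\le\epsilon'_{\mathfrak c}\le e^{-\ell/2}C_{\mathfrak c},$$
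*in such a way that the discs $D_{\mathfrak c}(\epsilon'_{\mathfrak c})$ are pairwise disjoint. Put $Y=X\setminus\bigcup_{\mathfrak c}D_{\mathfrak c}(\epsilon_{\mathfrak c})$. Suppose that*
$$A\le\operatorname{gr}_\Gamma+\Sigma\le B\ \text{ on }Y\times Y,\qquad\Phi_\Gamma(z,\lambda)\le C\lambda\ \text{ for }z\in Y,\ \lambda\ge1/4 .$$
*Define*
$$S=\sqrt{\Bigl(\frac1{4\eta^2}+4\Bigr)C\zeta_\Gamma},\qquad A'=A-2S-\zeta_\Gamma/\eta,\qquad B'=B+2S .$$
*Then the following hold.*

(a) *On $Y\times Y$ we have $A'\le\operatorname{gr}^{\rm can}_X+\Sigma\le B'$.*

(b) *If one of $z,w$ lies in $D_{\mathfrak c}(\epsilon_{\mathfrak c})$ and the other in $Y\setminus D_{\mathfrak c}(\epsilon'_{\mathfrak c})$, then*
$$A'\le\operatorname{gr}^{\rm can}_X(z,w)\le B'+T_{\mathfrak c}(\epsilon_{\mathfrak c}).$$

(c) *If $z\in D_{\mathfrak c}(\epsilon_{\mathfrak c})$ and $w\in D_{\mathfrak d}(\epsilon_{\mathfrak d})$ with $\mathfrak c\ne\mathfrak d$, then*
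$$A'\le\operatorname{gr}^{\rm can}_X(z,w)\le B'+T_{\mathfrak c}(\epsilon_{\mathfrak c})+T_{\mathfrak d}(\epsilon_{\mathfrak d}).$$

(d) *If $z,w\in D_{\mathfrak c}(\epsilon'_{\mathfrak c})$, then, with $P_{\mathfrak c}=(1-\frac2\pi\arctan\tau)/\epsilon'_{\mathfrak c}$,*
$$A'+P_{\mathfrak c}-\epsilon'_{\mathfrak c}r_\delta\le\operatorname{gr}^{\rm can}_X(z,w)-\frac1{2\pi}\log|q_{\mathfrak c}(z)-q_{\mathfrak c}(w)|\le B'+P_{\mathfrak c}+\epsilon'_{\mathfrak c}r_\delta+2T_{\mathfrak c}(\epsilon'_{\mathfrak c}).$$

*Moreover, for $\epsilon\in\{\epsilon_{\mathfrak c},\epsilon'_{\mathfrak c}\}$,*
$$T_{\mathfrak c}(\epsilon)\le\min\Bigl\{\frac1{4\pi},\ \frac{\sup_YF_\Gamma}{g_X}\Bigl(\frac\epsilon{4\pi}\Bigr)^2\Bigr\}.\tag{2.4}$$

On the diagonal, the expressions in which singularities cancel are extended by continuity. The statement in [4] has the second entry of the minimum in place of $T_{\mathfrak c}(\epsilon)$, so it follows from this one.

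The next theorem, which implies Theorem 1.1, does not involve $A$, $B$, $C$ or $\zeta_\Gamma$.

**Theorem 2.2.** *Let $D_{\mathfrak c}(\epsilon_{\mathfrak c})$, with $0<\epsilon_{\mathfrak c}\le C_{\mathfrak c}$, be pairwise disjoint discs around the cusps, and let $Y$ be the complement of their union. Suppose that every point of $Y$ has a lift that is the centre of an open hyperbolic disc of area $a$ on which $\mathbf H\to X$ is at most $N$-to-one. Then*
$$\sup_{X\times X}\operatorname{gr}^{\rm can}_X\le\frac N{2a\eta}+\frac{N+1}{2\pi}.$$

## 3. Tools

### 3.1. Changing the measure

**Lemma 3.1.** *With $h=G\rho$, we have, for distinct $z,w\in\Gamma\backslash\mathbf H$,*
$$\operatorname{gr}^{\rm can}_X(z,w)=\operatorname{gr}_\Gamma(z,w)-h(z)-h(w)+\langle h,\rho\rangle.\tag{3.1}$$

*Proof.* Fix $w$. Since $\Delta h=\rho-1/\operatorname{vol}_\Gamma$, applying $d{*}d$ to either side gives $\delta_w-\mu$. The difference of the two sides is thus harmonic and square-integrable, hence constant. Both sides have integral zero against $\mu$. ∎

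### 3.2. The canonical form on a disc

**Lemma 3.2.** *Let $\varphi$ be a non-constant holomorphic map from a neighbourhood of $\overline{\mathbf D}$ to $X$, and let $M=\int_{\mathbf D}\varphi^*\mu$.*

(i) *If $v$ is continuous on $\overline{\mathbf D}$ and $d{*}dv=-\varphi^*\mu$ on $\mathbf D$, then*
$$\min_{\partial\mathbf D}v\le v\le\max_{\partial\mathbf D}v+\frac M{4\pi}.$$

(ii) *If $v=\operatorname{gr}^{\rm can}_X(\varphi(\cdot),w)$ with $w\in X$ arbitrary, the upper bound in* (i) *still holds. Furthermore, for every rotation-invariant probability measure $\nu$ on $\mathbf D$,*
$$v(0)\le\int v\,d\nu+\frac M{4\pi}.$$

(iii) *$M$ is at most $\pi$ times the maximum on $\partial\mathbf D$ of the Euclidean density of $\varphi^*\mu$.*

*Proof.* The density of $\varphi^*\mu$ is a sum of squared absolute values of holomorphic functions. Its mean over the circle of radius $t$ therefore has the form $\sum_{k\ge0}b_kt^{2k}$ with all $b_k\ge0$. Hence
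$$M=\pi\sum_k\frac{b_k}{k+1}\le\pi\sum_k b_k,$$
which gives (iii).

Let $p$ solve $d{*}dp=-\varphi^*\mu$ with $p=0$ on $\partial\mathbf D$. Then $p\ge0$, and
$$p(0)=\frac1{2\pi}\int_{\mathbf D}\log\frac1{|\xi|}\,\varphi^*\mu(\xi)=\sum_k b_k\int_0^1t^{2k+1}\log\frac1t\,dt=\sum_k\frac{b_k}{4(k+1)^2}\le\frac M{4\pi}.$$
Composing $\varphi$ with an automorphism of $\mathbf D$ does not change $M$, so $0\le p\le M/4\pi$ everywhere.

The function $v-p$ is harmonic in case (i) and subharmonic in case (ii). The assertions now follow from the maximum principle and the sub-mean value inequality. ∎

### 3.3. A sum along a horocycle

The following lemma is used only for Theorem 2.1(d).

**Lemma 3.3.** *Let $\epsilon>0$ and $k(t)=\max\{0,L(1+\epsilon^2t^2/2)-L(\delta)\}$. For $x\in\mathbf R\setminus\mathbf Z$, the function*
$$R(x)=\sum_{j\in\mathbf Z}k(x+j)+\frac1{2\pi}\log|2\sin\pi x|$$
*satisfies $\bigl|R(x)-\frac2{\pi\epsilon}\arctan\tau\bigr|\le\epsilon r_\delta$.*

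*Proof.* For $t>0$ put $s=\epsilon t/2$. Let $\psi(t)=s^2/(1+s^2)$ if $s<\tau$, and $\psi(t)=1$ otherwise. Then $\psi$ increases from $0$ to $1$, and $-2\pi t\,k'(t)=1-\psi(t)$ for $s\ne\tau$.

The function $\frac1{2\pi}\log|2\sin\pi x|$ has mean zero. For $n\ge1$, its Fourier coefficients of index $\pm n$ equal
$$-\frac1{4\pi n}=-\frac1{2\pi^2n}\int_0^\infty\frac{\sin2\pi nt}t\,dt .$$
Unfolding the sum over $j$ and integrating by parts, we find
$$\hat R(0)=\frac1\pi\int_0^\infty(1-\psi(t))\,dt=\frac2{\pi\epsilon}\arctan\tau,\qquad\hat R(\pm n)=-\frac1{2\pi^2n}\int_0^\infty\psi(t)\frac{\sin2\pi nt}t\,dt .$$

For $b,\omega>0$, moving the path of integration to $b+i[0,\infty)$ shows that $\bigl|\int_b^\infty e^{i\omega t}dt/t\bigr|\le1/(\omega b)$. Writing $\psi(t)=\int_{(0,t]}d\psi(b)$, we deduce
$$|\hat R(\pm n)|\le\frac1{4\pi^3n^2}\int_0^\infty\frac{d\psi(b)}b=\frac1{4\pi^3n^2}\int_0^\infty\frac{\psi(t)}{t^2}\,dt=\frac{\epsilon(\arctan\tau+1/\tau)}{8\pi^3n^2}=\frac{3\epsilon r_\delta}{\pi^2n^2}.$$
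The sum of these bounds over all non-zero indices is $\epsilon r_\delta$. As $R$ is continuous outside $\mathbf Z$, the lemma follows. ∎

## 4. Proof of the main results

*Proof of Theorem 2.1.* (a) Put $f=\rho-1/\operatorname{vol}_\Gamma$, so that $h=Gf$ and $\|f\|^2=\zeta_\Gamma$. By (2.2), the number $\langle h,\rho\rangle=\langle Gf,f\rangle$ lies in $[-\zeta_\Gamma/\eta,0]$. For $z\in Y$, the Cauchy–Schwarz inequality and (2.3) give
$$h(z)^2\le2\zeta_\Gamma\int_\eta^\infty\frac{\Phi_\Gamma(z,\lambda)}{\lambda^3}\,d\lambda\le2C\zeta_\Gamma\int_\eta^\infty\frac{\max\{\lambda,1/4\}}{\lambda^3}\,d\lambda=S^2 .$$
Now (a) follows from (3.1).

For the other parts, note that the circles $\partial D_{\mathfrak c}(\epsilon_{\mathfrak c})$ and $\partial D_{\mathfrak c}(\epsilon'_{\mathfrak c})$ lie in $Y$. Note also that two points of $\mathbf H$ are at distance at least $\ell$ if their values of $y_{\mathfrak c}$ differ by a factor of at least $e^\ell$.

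(b) By symmetry we may take $w\in Y\setminus D_{\mathfrak c}(\epsilon'_{\mathfrak c})$. All lifts of $w$ have $y_{\mathfrak c}\le1/\epsilon'_{\mathfrak c}\le e^{-\ell}/\epsilon_{\mathfrak c}$, so $\Sigma(\cdot,w)$ vanishes on $\partial D_{\mathfrak c}(\epsilon_{\mathfrak c})$. By (a), $\operatorname{gr}^{\rm can}_X(\cdot,w)$ takes values in $[A',B']$ on this circle. Apply Lemma 3.2(i) to $D_{\mathfrak c}(\epsilon_{\mathfrak c})$.

(c) Part (b) bounds $\operatorname{gr}^{\rm can}_X(z,\cdot)$ on $\partial D_{\mathfrak d}(\epsilon_{\mathfrak d})$. Apply Lemma 3.2(i) to $D_{\mathfrak d}(\epsilon_{\mathfrak d})$.

(d) Write $\epsilon=\epsilon'_{\mathfrak c}$, and let $v(z,w)$ be the expression to be bounded. It is smooth for $z,w$ in the closure of $D_{\mathfrak c}(\epsilon)$ and satisfies $d{*}dv=-\mu$ in each variable.

Take distinct $z,w$ on the boundary, and lift them to points with $y_{\mathfrak c}=1/\epsilon$. Put $x=\sigma_{\mathfrak c}^{-1}z-\sigma_{\mathfrak c}^{-1}w\in\mathbf R\setminus\mathbf Z$. For $\gamma\notin\Gamma_{\mathfrak c}$, inequality (2.1) gives $y_{\mathfrak c}(\gamma w)\le\epsilon C_{\mathfrak c}^{-2}\le e^{-\ell}/\epsilon$. So only $\Gamma_{\mathfrak c}$ contributes to $\Sigma$, and
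$$\Sigma(z,w)=\sum_{j\in\mathbf Z}k(x+j),\qquad|q_{\mathfrak c}(z)-q_{\mathfrak c}(w)|=e^{-2\pi/\epsilon}|2\sin\pi x| .$$
Consequently
$$v(z,w)=(\operatorname{gr}^{\rm can}_X+\Sigma)(z,w)+1/\epsilon-R(x).$$
By (a) and Lemma 3.3, this lies between $A'+P_{\mathfrak c}-\epsilon r_\delta$ and $B'+P_{\mathfrak c}+\epsilon r_\delta$. By continuity the same holds for $z=w$. Applying Lemma 3.2(i) once in each variable proves (d).

It remains to check (2.4). The first bound holds because $\mu(X)=1$. In the coordinate $e^{2\pi/\epsilon}q_{\mathfrak c}$, the form $\mu_{\mathbf H}$ has density $(\epsilon/2\pi)^2$ on the unit circle. Lemma 3.2(iii) then gives $\mu(D_{\mathfrak c}(\epsilon))\le\pi(\epsilon/2\pi)^2\sup_Y\rho$, which is the second bound. ∎

*Proof of Theorem 2.2.* First let $z,w\in Y$, and take discs in $\mathbf H$ around their lifts as in the hypothesis. Push the normalised hyperbolic areas of these discs forward to $\Gamma\backslash\mathbf H$. This gives probability measures $\alpha\mu_{\mathbf H}$ and $\beta\mu_{\mathbf H}$ with $0\le\alpha,\beta\le N/a$. In particular,
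$$\|\alpha-\beta\|^2\le\|\alpha\|^2+\|\beta\|^2\le2N/a .$$

Each of the two discs has mass at most $N$ for the pull-back of $\mu$. We apply Lemma 3.2(ii) in each variable, and then (3.1), to obtain
$$\operatorname{gr}^{\rm can}_X(z,w)-\frac N{2\pi}\le\iint\operatorname{gr}^{\rm can}_X(z',w')\,\alpha(z')\beta(w')\,\mu_{\mathbf H}(z')\mu_{\mathbf H}(w')=\langle G(\alpha-\rho),\beta-\rho\rangle .$$
Write $Q(f)=-\langle Gf,f\rangle$, which is non-negative. By polarisation and (2.2),
$$\langle G(\alpha-\rho),\beta-\rho\rangle=\frac{Q(\alpha-\beta)-Q(\alpha+\beta-2\rho)}4\le\frac{\|\alpha-\beta\|^2}{4\eta}\le\frac N{2a\eta}.$$
Thus $\operatorname{gr}^{\rm can}_X\le N/(2a\eta)+N/(2\pi)$ on $Y\times Y$.

Every cusp disc has mass at most $1$, and its boundary lies in $Y$. By the first assertion of Lemma 3.2(ii), the supremum increases by at most $1/4\pi$ on passing from $Y\times Y$ to $X\times Y$. It increases by at most $1/4\pi$ again on passing to $X\times X$. ∎

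## 5. Example: congruence subgroups of $\mathrm{SL}_2(\mathbf Z)$

*Proof of Theorem 1.1.* Selberg's theorem [11] states that for a congruence subgroup the spectrum of $-\Delta$ is contained in $\{0\}\cup[3/16,\infty)$. We apply Theorem 2.2 with $\eta=3/16$.

For a cusp $\mathfrak c=\gamma\infty$ of width $m$, where $\gamma\in\mathrm{SL}_2(\mathbf Z)$, take $\sigma_{\mathfrak c}=\gamma\operatorname{diag}(m^{1/2},m^{-1/2})$ and $\epsilon_{\mathfrak c}=m$. Then $C_{\mathfrak c}\ge m$, and $D_{\mathfrak c}(m)$ consists of the cusp and the image of $\gamma\{y>1\}$. These discs are pairwise disjoint, because distinct $\mathrm{SL}_2(\mathbf Z)$-translates of $\{y>1\}$ are disjoint. The standard fundamental domain shows that each point of $Y$ has a lift $\gamma z_0$ with $\gamma\in\mathrm{SL}_2(\mathbf Z)$ and $\sqrt3/2\le\operatorname{Im}z_0\le1$.

Let $U$ be the open hyperbolic disc around $z_0$ whose radius $r$ satisfies $\sinh r=1/2$. Its area is
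$$a=2\pi(\cosh r-1)=\pi(\sqrt5-2).$$
Its Euclidean diameter is $2\operatorname{Im}z_0\sinh r\le1$. Since $e^r=(1+\sqrt5)/2<\sqrt3$, it is contained in $\{y>1/2\}$.

We claim that $U$ meets each $\mathrm{SL}_2(\mathbf Z)$-orbit in at most three points. Suppose that both $z=x+iy$ and its image under a matrix with bottom row $(c,d)$, $c\ge0$, lie in $U$. The image has imaginary part greater than $1/2$, so
$$(cx+d)^2+c^2y^2<2y .$$
Hence $c^2<2/y<4$. If $c=0$, then $d=\pm1$. If $c=1$, then $(x+d)^2<2y-y^2\le1$, which leaves at most two values of $d$. There are therefore at most three bottom rows up to sign. Each determines the image up to an integer translation, and no two points of $U$ differ by a non-zero integer. This proves the claim.

The claim holds for $\gamma U$ as well, so we may take $N=3$. Theorem 2.2 gives
$$\sup_{X\times X}\operatorname{gr}^{\rm can}_X\le\frac8{\pi(\sqrt5-2)}+\frac2\pi=\frac{18+8\sqrt5}\pi<11.5 .\qquad∎$$
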